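\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A square envelope for two Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hugelmeyer proved that a Jordan curve without inscribed squares has a {\em square envelope}, and conjectured that square envelopes do not exist. We construct one. For any $K>1$, the curve can be taken to be a union of two $K$-Lipschitz graphs which are smooth away from their end points, while an envelope of the same form is impossible for $K<1$. The construction rests on a periodic motion of a square which carries it into a channel of smaller area. We also disprove Hugelmeyer's Spiral Conjecture in dimension two, the lowest possible dimension.
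\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A square is inscribed in a Jordan curve if its four vertices lie on the curve. The square peg problem of Toeplitz \cite{Toe} asks whether every Jordan curve has an inscribed square; see \cite{Mat} for its history. The answer is positive for locally monotone curves by Stromquist \cite{Str}, and for unions of two graphs of Lipschitz constant less than one by Tao \cite{Tao}, whose proof uses a conservation law for the areas swept out by the vertices of a moving square. Greene and Lobb \cite{GL1,GL2} brought symplectic geometry and Floer homology to the problem. Asano and Ike then settled it for rectifiable curves \cite{AI1} and for the larger class of Liouville regular curves \cite{AI2}; see also \cite{LP,GL3}. The difficulty in general is that the squares of approximating smooth curves may shrink to a point. To our knowledge, the problem is open even for curves which are smooth away from one point.

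Hugelmeyer \cite{Hug} proposed an approach which needs no regularity. He showed that a Jordan curve without inscribed squares has a square envelope. This is a moving square with two adjacent vertices always outside the curve and the other two always inside, which grows out of a point and shrinks to a point, and whose outer vertices together go once around the curve. He conjectured that square envelopes do not exist, which would solve the square peg problem. He also formulated a general statement on paths avoiding linear relations, the Spiral Conjecture. He proved it in dimension one, and showed that it implies the square peg conjecture for curves with finitely many singular points. We know of no later progress on either conjecture.

In this paper we show that both conjectures are false. The main theorem (Theorem \ref{thm:main}) gives a square envelope for a union of two Lipschitz graphs, with any Lipschitz constant greater than one. This curve is rectifiable and so has an inscribed square by \cite{AI1}. Thus we do not settle the square peg problem itself.

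The idea is as follows. Let a square move to the right along a horizontal channel, with its two rear vertices outside and its two front vertices inside. If the walls are nearly flat, the channel has to be wider at the front of the square than at the rear. Hence it cannot close up. We regard one side length of the channel as one step of a control system, in which the walls at the rear are given and the walls at the front are produced. The conservation law suggests that the area between the walls cannot decrease in such a step. However, the law concerns {\em signed} areas. If a front vertex makes a loop on the inner side of its wall, the loop counts in the signed area, but the wall need not enclose it a second time. We exhibit a step which loses area in this way. We then show that area is the only obstruction to steering one wall of slope less than one to another. The result is a cycle of steps which narrows a straight channel, and it remains to realize this cycle in the plane.

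The paper is arranged as follows. Section \ref{sec:recall} recalls the two conjectures. The main theorem is stated in subsection \ref{ssec:main}, and the control system is introduced in the rest of section \ref{sec:channel}. Section \ref{sec:examples} contains the step which loses area, the obstruction for slopes less than one, and a direct counterexample to the Spiral Conjecture. In subsection \ref{ssec:outline} we prove the main theorem assuming the existence of the cycle (Proposition \ref{prop:key}), which is constructed in subsection \ref{ssec:cycle}. Section \ref{sec:conclude} discusses what remains open.

We identify the plane with $\C$ and also write $(x,y)$ for $x+iy$. The words above and below, used of a point and a graph, refer to the vertical line through the point.

\section{Square envelopes and relation avoiding paths}\label{sec:recall}

\subsection{Square envelopes}

For $a,d\in\C$, we put
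\begin{equation}\label{square}
 v:=-i(a-d),\qquad b:=a+v,\qquad c:=d+v.
\end{equation}
If $a\ne d$, then $a,d,c,b$ are the vertices of a square in counterclockwise order. The letters $a,b,c,d$, and also $A,B,C,D$, are always related in this way. When $a$ lies directly above $d$, the side $bc$ lies to the right of the side $ad$.

\begin{defn}[Square envelope \cite{Hug}]\label{defn:env}
A {\em square envelope} of a Jordan curve $\gamma$ is a pair of continuous paths $a,d:\R\to\C$ such that
\begin{itemize}
\item[(1)] $a(t)$ and $d(t)$ lie in the open exterior of $\gamma$ for all $t$;
\item[(2)] $b(t)$ and $c(t)$ lie in the open interior of $\gamma$ for all $t$;
\item[(3)] $|a(t)-d(t)|\to0$ as $t\to\pm\infty$;
\item[(4)] for each point $P$ inside $\gamma$ and all large $T$, the following loop has winding number one about $P$: go along $a$ from $a(-T)$ to $a(T)$, straight to $d(T)$, back along $d$ to $d(-T)$, and straight to $a(-T)$.
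\end{itemize}
\end{defn}

By \cite[Theorem 1]{Hug}, every Jordan curve without inscribed squares has a square envelope.

\subsection{The Spiral Conjecture}

Let $V$ be a complex vector space, and let $\mathcal R\subset V\times V$ be a symmetric relation which is a finite union of linear subspaces.

\begin{defn}[\cite{Hug}]
A {\em relation avoiding origin path} is a continuous path $p:[0,\infty)\to V$ tending to $0$ such that $(p(t),p(t'))\notin\mathcal R$ for all $t,t'$. Two such paths are {\em weakly homotopic} if they are joined by a continuous map $h:[0,1]\times[0,\infty]\to V$ with $h(s,\infty)=0$ and $(h(s,t),h(s,0))\notin\mathcal R$ for all $s$ and all finite $t$.\footnote{In \cite{Hug} the condition at infinity is written as a limit for each $s$. We take the limit to be uniform in $s$. This is needed for the winding numbers used in \cite{Hug} to be invariant.}
\end{defn}

\begin{conj}[Spiral Conjecture \cite{Hug}]\label{conj:spiral}
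Every relation avoiding origin path is weakly homotopic to a relation avoiding origin path of the form $\sum_j e^{\mu_jt}x_j$, where $\mu_j\in\C$ and the $x_j\in V$ are linearly independent.
\end{conj}

This holds for $\dim V=1$ by \cite[Theorem 2]{Hug}.

\section{Squares in a channel}\label{sec:channel}

\subsection{The main theorem}\label{ssec:main}

\begin{thm}\label{thm:main}
For any $K>1$, there exist an interval $[x_-,x_+]$, functions $F,G$ on it, and continuous paths $A,D:\R\to\C$ with the following properties.
\begin{itemize}
\item[(i)] $F$ and $G$ are $K$-Lipschitz and vanish at $x_\pm$. On $(x_-,x_+)$ they are smooth and satisfy $G<0<F$.
\item[(ii)] For all $t$, the point $A(t)$ is strictly above the graph of $F$, the point $D(t)$ is strictly below the graph of $G$, and $B(t)$, $C(t)$ are strictly between the two graphs.
\item[(iii)] All four vertices tend to $(x_\pm,0)$ as $t\to\pm\infty$.
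\end{itemize}
In particular, $t\mapsto(A(-t),D(-t))$ is a square envelope of the Jordan curve formed by the two graphs.
\end{thm}

In the last assertion, conditions (1)--(3) of Definition \ref{defn:env} are immediate. For (4), note that for large $T$ the upward vertical ray from $P$ meets the loop only along $t\mapsto A(-t)$, which crosses it algebraically once from right to left.

\subsection{Periodic passages}

We fix $H\ge3$ so large that
\[
 K_0:=\frac{H-1}{H-2}<K,
\]
and put $L:=5H+1$. For an $L$-periodic function $f$, we write $\int f$ for its integral over one period.

\begin{defn}[Channel, Passage]
A {\em channel} is a pair $(f,g)$ of $L$-periodic $K_0$-Lipschitz functions on $\R$. A {\em passage} is a pair of continuous paths $a,d:\R\to\C$ with $a(t+L)=a(t)+L$ and $d(t+L)=d(t)+L$. For two channels, we write
\[
 (f,g)\to(\tilde f,\tilde g)
\]
if there is a passage such that, at all times, $a$ is on or above the graph of $f$, $d$ is on or below that of $g$, $b$ is on or below that of $\tilde f$, and $c$ is on or above that of $\tilde g$.
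\end{defn}

We do not require $f>g$. A passage describes the displacements of the vertices of a very large square, and $f$, $g$ describe the displacements of two walls which are far apart.

The relation $\to$ is preserved if $\tilde f$ is increased. Also, replacing $(a,d)$ by $(a+s+iy,\ d+s-iy)$, with $s,y\in\R$, adds $2y$ to $v$. Hence $(f,g)\to(\tilde f,\tilde g)$ implies
\begin{equation}\label{widen}
 \big(f(\cdot-s)+y,\ g(\cdot-s)-y\big)\to
 \big(\tilde f(\cdot-s-2y)+y,\ \tilde g(\cdot-s-2y)-y\big).
\end{equation}

\subsection{Elementary passages}

Let $T_r(x,y):=(x+ry,y)$. If $1+rf'$ is bounded below by a positive constant, then $T_r$ maps the graph of $f$ to the graph of a function, which we denote by $T_rf$. It changes a slope $\sigma$ into $\sigma/(1+r\sigma)$, and $\int T_rf=\int f$.

\begin{lem}\label{lem:elementary}
Assume that the functions below are defined and that the pairs below are channels.
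\begin{itemize}
\item[(a)] Let $(X,\alpha,\beta)$ be a path in $\R^3$ which is translated by $(L,0,0)$ in time $L$. Suppose that $(X-\alpha,\alpha)$ lies on the graph of $f$, that $(X+\beta,\beta)$ lies on the graph of $g$, and that $\alpha+\beta\le m(X)$. Then $(f,0)\to(m,g)$. In particular,
\[
 (f,0)\to(T_1f+T_{-1}g,\ g).
\]
\item[(b)] $(m,g)\to\big(T_1(m-T_1g),\ 0\big)$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), take $a=(X-\alpha,\alpha)$ and $d=(X-\alpha+\beta,0)$. Then \eqref{square} gives $b=(X,\alpha+\beta)$ and $c=(X+\beta,\beta)$. The special case is obtained by using $X$ as the time.

For (b), put $\beta=(T_1g)(X)$ and $h=m(X)-\beta$, and take $a=(X,m(X))$ and $d=(X-\beta,\beta)$. Then $d$ lies on the graph of $g$, we have $b=(X+h,h)$, and $c$ lies on the real axis.
\end{proof}

\section{Interpretations and examples}\label{sec:examples}

\subsection{Signed area and loops}\label{ssec:loop}

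For a piecewise smooth passage, \eqref{square} implies
\[
 \int_b y\,dx-\int_c y\,dx=\int_a y\,dx-\int_d y\,dx,
\]
where the integrals are taken over one period. This is the conservation law of \cite{Tao}. It shows that $\int(f-g)$ is preserved whenever all four vertices run along the walls. In the following example the vertex $b$ leaves its wall and makes a loop below it.

\begin{lem}\label{lem:gain}
There exist $L$-periodic functions $p,p^*$ of Lipschitz constant less than one, and channels, such that
\[
 (p,0)\to(T_1p,0)\to(m,g)\to(p^*,0),\qquad \int p^*=\int p-\frac12 .
\]
\end{lem}

\begin{proof}
We describe periodic polygonal curves by their vertices over one period. Consider
\begin{align*}
 \mathcal A&:\ (-1,H),\ (0,H),\ (0,H-1),\ (-1,0),\ (0,0),\ (5H,H),\\
 \mathcal G&:\ (-1,0),\ (0,0),\ (-1,H),\ (2H-1,H),\ (5H,0).
\end{align*}
Neither is a graph. The curves $T_{-2}\mathcal A$ and $T_{-1}\mathcal A$ are the graphs of functions $p$ and $T_1p$, with successive slopes
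\[
 0,\ -\tfrac12,\ -\tfrac{H-1}{2H-3},\ 0,\ \tfrac13
 \qquad\text{and}\qquad
 0,\ -1,\ -\tfrac{H-1}{H-2},\ 0,\ \tfrac14 .
\]
The curves $T_1\mathcal G$ and $T_2\mathcal G$ are the graphs of functions $g$ and $T_1g$, with successive slopes
\[
 0,\ \tfrac{H}{H-1},\ 0,\ -\tfrac{H}{2H+1}
 \qquad\text{and}\qquad
 0,\ \tfrac{H}{2H-1},\ 0,\ -\tfrac{H}{H+1}.
\]
The first arrow is Lemma \ref{lem:elementary}(a) with the lower wall equal to $0$.

For the second arrow, let $(X,\alpha,\beta)$ run through the polygonal path
\begin{gather*}
 (-1,H,0),\ (0,H,0),\ (0,H-1,0),\ (-1,0,0),\ (0,0,0),\\
 (-1,0,H),\ (0,0,H),\ \big(2H-1,\tfrac{2H-1}{5},H\big),\ (5H,H,0),
\end{gather*}
extended periodically. Then $(X,\alpha)$ stays on $\mathcal A$ and $(X,\beta)$ stays on $\mathcal G$. On the first six segments, $X\in[-1,0]$ and $\alpha+\beta\le H$. On the last two, $X$ increases from $0$ to $5H$. Define $m:=H$ on $[-1,0]$ and $m:=\alpha+\beta$ on $[0,5H]$. This function is continuous and periodic, with slopes $0$, $\frac15$, $\frac15-\frac{H}{3H+1}$. Lemma \ref{lem:elementary}(a) gives $(T_1p,0)\to(m,g)$.

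The function $h:=m-T_1g$ has slopes
\[
 0,\quad \tfrac15-\tfrac{H}{2H-1},\quad \tfrac15-\tfrac{H}{3H+1},\quad \tfrac15-\tfrac{H}{3H+1}+\tfrac{H}{H+1},
\]
all of which are at least $-\frac25$. So $p^*:=T_1h$ has Lipschitz constant less than one, and Lemma \ref{lem:elementary}(b) gives the third arrow.

Finally, $\int p$ and $\int g$ are the integrals of $y\,dx$ along $\mathcal A$ and $\mathcal G$. The parts of these curves over $[-1,0]$ contribute $\frac{H+1}2$ and $\frac H2$, while $m$ contributes $H$ there. Over $[0,5H]$ we have $m=\alpha+\beta$. Thus $\int m=\int p+\int g-\frac12$, and $\int p^*=\int m-\int g=\int p-\frac12$.
\end{proof}

\subsection{The necessity of steep walls}\label{ssec:steep}

The example uses slopes greater than one. The next proposition shows that the constant $1$ in Theorem \ref{thm:main} cannot be lowered. Its proof is a variational form of the area argument of \cite{Tao}; the function $S$ in it plays the role of the action of \cite{GL2}.

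\begin{prop}\label{prop:sharp}
Let $F,G$ be $K$-Lipschitz functions on $[x_-,x_+]$ which vanish at $x_\pm$, where $K<1$. Then no continuous path of squares satisfying Theorem \ref{thm:main}{\rm(ii)} tends to $(x_+,0)$.
\end{prop}

\begin{proof}
Extend $F$ and $G$ by zero. A possibly degenerate square with center $(x,h)$ can be written as
\begin{gather*}
 a=(x+\alpha,h+\beta),\qquad b=(x+\beta,h-\alpha),\\
 c=(x-\alpha,h-\beta),\qquad d=(x-\beta,h+\alpha).
\end{gather*}
Condition (ii) implies that the following four numbers are positive:
\begin{align*}
 n_a&=h+\beta-F(x+\alpha), & n_b&=F(x+\beta)-h+\alpha,\\
 n_c&=h-\beta-G(x-\alpha), & n_d&=G(x-\beta)-h-\alpha .
\end{align*}

First, one cannot increase all four numbers strictly while keeping $x$ fixed. Indeed, let $\alpha,\beta$ change by $\alpha',\beta'$. The changes of $n_a+n_b$, $n_c+n_d$, $n_a+n_d$, $n_b+n_c$ have the forms
\[
 k_1\alpha'+k_2\beta',\quad -k_3\alpha'-k_4\beta',\quad -k_5\alpha'+k_6\beta',\quad k_7\alpha'-k_8\beta',
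\]
with all $k_j\ge1-K>0$. They cannot all be positive.

Next, put
\[
 S(x,\alpha,\beta):=\int_{x+\alpha}^{x+\beta}F-\int_{x-\beta}^{x-\alpha}G+2\alpha\beta .
\]
Then $\partial_\alpha S=n_a-n_c$, $\partial_\beta S=n_b-n_d$ and $\partial_xS=n_a+n_b+n_c+n_d$. In the variables $\rho=\alpha+\beta$ and $\sigma=\beta-\alpha$, we have $2\alpha\beta=(\rho^2-\sigma^2)/2$. Since $K<1$, the function $S$ is uniformly convex in $\rho$ and uniformly concave in $\sigma$. For each $x$ it therefore has a unique critical point in $(\alpha,\beta)$, which depends continuously on $x$. The critical value $s(x)=\max_\sigma\min_\rho S$ is a $C^1$ function, and $s'=\partial_xS$ at the critical point. Taking $\sigma=0$ shows that $s\ge0$. For $x\ge x_+$ the critical point is $(0,0)$, so $s(x)=s'(x)=0$.

At the critical point, choose $h$ so that $n_a=n_b$. Then all four numbers are equal to $s'(x)/4$. By the first step, $s'(x)>0$ whenever $x$ is the abscissa of the center of a square satisfying (ii). For a path of such squares tending to $(x_+,0)$, these abscissae are less than $x_+$ and cover an interval $(x_0,x_+)$. Hence $s(x_0)<s(x_+)=0$, a contradiction.
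\end{proof}

\subsection{A path with three rates of rotation}\label{ssec:spiral}

\begin{prop}\label{prop:spiral}
Conjecture \ref{conj:spiral} is false for $V=\C^2$.
\end{prop}

\begin{proof}
Let $\ell_1,\ell_2$ be the coordinates on $V$, and let $\ell_3=\ell_1+\ell_2$. Choose a smooth $1$-periodic loop $w$ in $\C\setminus\{0,-1\}$ with winding number $2$ about $0$ and $-2$ about $-1$. Put
\[
 p_0(t):=e^{-Pt}(1,w(t)),\qquad r:=e^{-P},
\]
where $P>0$ is so large that each $|\ell_j(p_0(t))|$ is strictly decreasing. Declare $u$ and $u'$ to be related if $\ell_j(u)=-r^{\pm1}\ell_j(u')$ for some $j$ and some sign. The path $p_0$ avoids this relation. Indeed, $\ell_j(p_0(t))=-r\ell_j(p_0(t'))=-\ell_j(p_0(t'+1))$ forces $t=t'+1$ on taking absolute values, and then forces $\ell_j(p_0(t))=0$.

Let $p$ be any relation avoiding origin path, and put $z:=\ell_j\circ p$. The function $Z(t,t'):=z(t)+rz(t')$ has no zeros on $[0,\infty]\times[0,\infty)$. Choose continuous arguments of $z$ and $Z$ with $\arg Z(t,t)=\arg z(t)$. Then
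\[
 \arg Z(\infty,t')=\arg z(t')+2\pi I_j
\]
for an integer $I_j$ independent of $t'$. Taking $t'=0$ shows that $I_j$ is invariant under weak homotopy.

Let $t_n$ be the last time at which $|z|=r^n|z(0)|$. For $t_n\le t'\le t_{n+1}$ we have $r|z(t')|\le|z(t_{n+1})|$. So $\arg Z(t_{n+1},t_n)$ is within $\pi/2$ of $\arg z(t_{n+1})$. For $t\ge t_{n+1}$ we have $|z(t)|\le r|z(t_n)|$. So $\arg Z(t_{n+1},t_n)$ is also within $\pi/2$ of $\arg z(t_n)+2\pi I_j$. Thus
\begin{equation}\label{rate}
 |\arg z(t_{n+1})-\arg z(t_n)-2\pi I_j|\le\pi .
\end{equation}
For $p_0$ we have $t_n=n$, and hence $(I_1,I_2,I_3)=(0,2,-2)$.

Now suppose that $p$ is a sum of at most two exponentials, so that $z=\xi_1e^{\mu_1t}+\xi_2e^{\mu_2t}$. Since $z$ has no zeros and tends to $0$, we have $\log z=\mu t+O(1)$ for some $\mu\in\{\mu_1,\mu_2\}$ with $\re\mu<0$. Here we use that, if $\mu_1\ne\mu_2$ have equal real parts, the absence of zeros forces $|\xi_1|\ne|\xi_2|$. Summing \eqref{rate} over $n$ shows that $I_j$ is within $\frac12$ of $-P\im\mu/(2\pi\re\mu)$. The last expression takes at most two values. Therefore $(I_1,I_2,I_3)\ne(0,2,-2)$.
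\end{proof}

\begin{rem}\label{rem:square-relation}
The relation just used is not the one which arises from squares. The proof of \cite[Theorem 3]{Hug} applies the Spiral Conjecture to the relation on $\C^2$ which says that an outer vertex meets an inner vertex. It deduces that a curve with finitely many singular points has no square envelope. Combined with that argument, Theorem \ref{thm:main} shows that the Spiral Conjecture fails for this particular relation as well. No other statement in this paper depends on that argument.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{From a cycle of channels to the envelope}\label{ssec:outline}

The theorem follows from the next proposition, which is proved in subsection \ref{ssec:cycle}.

\begin{prop}\label{prop:key}
There exist $\delta>0$, an integer $N\ge1$, and channels $(f_k,g_k)$, $k\in\Z/N\Z$, such that for all $k$
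\[
 (f_k,g_k)\to(f_{k+1}-\delta,\ g_{k+1}+\delta).
\]
\end{prop}

Let $\pi_k$ be a passage realizing the $k$-th arrow. Choose $R$ such that $|z(t)-t|\le R$ for every vertex $z$ of every $\pi_k$. The same bound holds for convex combinations of the $\pi_k$ and the {\em trivial passage} $a(t)=d(t)=t$. Put $\Lambda:=2R+1$.

\medskip\noindent
$\bullet$ {\bf A continuous family of passages.}
We shall interpolate between consecutive passages. Each interpolation costs some width, so we arrange for them to be rare in every residue class modulo $1$.

Fix an integer $n\ge4$ with $(n-3)\delta/2>4\Lambda$, and put $\rho:=1/n$. Define
\[
 \pi^\tau:=\pi_k\qquad\text{for}\quad k(1+\rho)\le\tau\le k(1+\rho)+1,
\]
and interpolate linearly in $\tau$ on the gaps. Let $\chi:\R\to[-\delta/2,\Lambda]$ be a continuous piecewise linear function which equals $\Lambda$ within distance $\rho$ of $(1+\rho)\Z$, and equals $-\delta/2$ at distance at least $2\rho$ from it. Then
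\begin{equation}\label{regular}
 \chi(\tau)<\Lambda\quad\Longrightarrow\quad \pi^\tau=\pi_k\ \text{ and }\ \pi^{\tau+1}=\pi_{k+1}\ \text{ for some }k.
\end{equation}
The points $\tau,\tau+1,\dots,\tau+n$ are equally spaced modulo $1+\rho$, with spacing $\rho$. Therefore
\begin{equation}\label{drift}
 \sum_{j=0}^n\chi(\tau+j)\le4\Lambda-(n-3)\delta/2<0 .
\end{equation}

Let $M$ be a large integer. By linear interpolation on $[2,3]$ and $[M-3,M-2]$, modify $\pi^\tau$ so that it is trivial for $\tau\in[0,2]\cup[M-2,M]$. Increase $\chi$ on $[0,4]\cup[M-5,M]$, keeping it continuous, piecewise linear and at most $\Lambda$, so that it equals $\Lambda$ on $[0,3]\cup[M-4,M]$. Then \eqref{regular} holds on $[0,M]$.

Define $y_0(\tau):=\Lambda\tau$ on $[0,1]$ and $y_0(\tau+1):=y_0(\tau)+\chi(\tau)$. By \eqref{drift}, we can fix $M$ so large that $y_0<-2\Lambda-1$ on $[M-2,M]$. Put
\[
 y(\tau):=\max\{y_0(\tau),\ \Lambda(\tau-M)-1\}.
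\]
This continuous piecewise linear function is increasing on $[0,2]$ and on $[M-2,M]$, and
\begin{equation}\label{level}
 y(0)=0,\qquad y(M)=-1,\qquad y(\tau+1)\ge y(\tau)+\chi(\tau)\quad(0\le\tau\le M-1).
\end{equation}
Finally, define a continuous piecewise linear function $s$ by $s:=0$ on $[0,1]$ and $s(\tau+1):=s(\tau)+2y(\tau)$.

\medskip\noindent
$\bullet$ {\bf One block.}
Let $W$ be a large multiple of $L$. Below, the constants in $O(\cdot)$ do not depend on $W$. For $0\le t\le MW$, put $\tau:=t/W$ and
\begin{align*}
 A(t)&:=a^\tau(t)+s(\tau)+i\big(\tfrac W2+y(\tau)\big),\\
 D(t)&:=d^\tau(t)+s(\tau)-i\big(\tfrac W2+y(\tau)\big),
\end{align*}
where $\pi^\tau=(a^\tau,d^\tau)$. By \eqref{square}, the other two vertices are
\begin{align*}
 B(t)&=b^\tau(t)+W+s(\tau+1)+i\big(\tfrac W2+y(\tau)\big),\\
 C(t)&=c^\tau(t)+W+s(\tau+1)-i\big(\tfrac W2+y(\tau)\big).
\end{align*}
We call this path of squares the {\em block}. For large $W$, the vertices $A,B$ lie in the upper half plane and $C,D$ in the lower one.

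\begin{lem}\label{lem:block}
If $W$ is large enough, then for all $t,t'$
\begin{equation}\label{cone}
 \begin{split}
 \im B(t')-\im A(t)&<K_0\,|\re B(t')-\re A(t)|,\\
 \im D(t)-\im C(t')&<K_0\,|\re C(t')-\re D(t)|.
 \end{split}
\end{equation}
\end{lem}

\begin{proof}
We prove the first inequality; the second is proved in the same way. Suppose that it fails at some $t,t'$ for each of a sequence of values $W\to\infty$. Its left hand side is $O(1)$, so $t-t'-W=O(1)$. After passing to a subsequence, we have $t'/W\to\tau$ and $t/W\to\tau+1$ for some $\tau\in[0,M-1]$. We may also assume that $t-t'-W$ converges, and that $t'$ converges modulo $L$.

The passages are periodic and $W\in L\Z$. Moreover, the two horizontal shifts $s$ have the same limit $s(\tau+1)$. Hence, using \eqref{level}, we obtain in the limit a point $a$ on the path $a^{\tau+1}$ and a point $b$ on the path $b^\tau$ with
\[
 \im b-\im a-\chi(\tau)\ge K_0\,|\re b-\re a| .
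\]
If $\chi(\tau)=\Lambda$, this is impossible since $\im b-\im a\le2R$. Otherwise \eqref{regular} applies. Then $a$ is on or above the graph of $f_{k+1}$, and $b$ is on or below that of $f_{k+1}-\delta$. Therefore $\im b-\im a\le K_0|\re b-\re a|-\delta$, which contradicts $\chi(\tau)\ge-\delta/2$.
\end{proof}

We call the parts $\tau\in[0,2]$ and $\tau\in[M-2,M]$ the {\em initial} and {\em final stretches} of the block. On each of them, for large $W$, the square has horizontal and vertical sides, is symmetric about the real axis, moves to the right by $2W+O(1)$, and grows strictly. The block starts with $A=(0,W/2)$ and ends with $A=(X_0,\lambda W/2)$, where
\[
 X_0:=MW+s(M),\qquad \lambda:=1-2/W<1 .
\]
Throughout the block, $0\le\re A\le X_0$ and $W\le\re B\le X_0+\lambda W$.

\medskip\noindent
$\bullet$ {\bf The whole path.}
For $j\ge0$, let the $j$-th piece be the image of the block under $z\mapsto x_j+\lambda^jz$, where $x_j:=X_0(1-\lambda^j)/(1-\lambda)$. These pieces join to a continuous path which tends to $(x_+,0)$, where $x_+:=X_0W/2$. In front of them we put the {\em wedge}
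\[
 A=(x,\ x+W/2),\qquad D=\bar A,\qquad x_-:=-W/2<x\le0 .
\]
We regard it as the piece $j=-1$, consisting of a final stretch only. Parametrizing the union by $\R$, we obtain a path which satisfies (iii).

We claim that \eqref{cone} holds for the whole path. Again we treat only the first inequality. Within a piece $j\ge0$, it is Lemma \ref{lem:block}. Within the wedge, it is clear for $t'\le t$. For $t'>t$, the horizontal distance exceeds the side length of the square at time $t'$, and hence exceeds $\im B(t')$. Similarly, if $B(t')$ belongs to a later piece $j$ than $A(t)$, the horizontal distance is at least $\lambda^jW>\im B(t')$.

It remains to consider $B=B(t')$ in the piece $j$ and $A=A(t)$ in a later piece. Put $\psi(x):=(x_+-x)/X_0$, so that $\psi(x_j)=\lambda^jW/2$. On the piece $j\ge0$, both upper vertices $z$ satisfy
\begin{equation}\label{height}
 \im z=\psi(\re z)+O(\lambda^j).
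\end{equation}
On the wedge we have $\im B\le\psi(\re B)+O(1)$. Since $\psi$ has slope $-1/X_0$, a failure of \eqref{cone} forces $|\re A-\re B|=O(\lambda^j)$. For large $W$, this places $B$ in the final stretch of the piece $j$, and $A$ in the initial stretch of the piece $j+1$. The square grows along these two stretches, so $\im A\ge\im B$. Equality holds only if $t=t'$, and then $\re A\ne\re B$. This proves the claim.

\medskip\noindent
$\bullet$ {\bf The curve.}
For $x_-<x<x_+$, put
\begin{align*}
 F_-(x)&:=\sup_t\big(\im B(t)-K_0|x-\re B(t)|\big),\\
 F_+(x)&:=\inf_t\big(\im A(t)+K_0|x-\re A(t)|\big).
\end{align*}
Both functions are $K_0$-Lipschitz, and $F_+(x)\to0$ as $x\to x_\pm$. Every such $x$ is the abscissa of some $B(t)$, so $F_->0$. By (iii), the supremum is then attained. The infimum is either attained or equal to one of the numbers $K_0|x-x_\pm|$. From the formula for the wedge and \eqref{height}, we have $\im B<|\re B-x_\pm|$ for both signs. Together with \eqref{cone}, this gives $F_-<F_+$ in either case.

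Since $K>K_0$, smoothing $(F_-+F_+)/2$ on the open interval gives a smooth $K$-Lipschitz function $F$ with $F_-<F<F_+$. It extends by zero to $x_\pm$. Every $A(t)$ is strictly above its graph, and every $B(t)$ is strictly between its graph and the real axis. The second inequality of \eqref{cone} gives $G$ in the same way. This proves (i) and (ii), and hence Theorem \ref{thm:main}. \qed

\subsection{Constructing the cycle}\label{ssec:cycle}

It remains to prove Proposition \ref{prop:key}. We need to prepare the wall $p$ of Lemma \ref{lem:gain} from a straight wall, and to straighten $p^*$ afterwards. Both are done by the following lemma.

\begin{lem}\label{lem:control}
Let $p$ and $q$ be $L$-periodic functions of Lipschitz constant less than one, with $p$ smooth and $\int p<\int q$. Then a finite sequence of arrows leads from $(p,0)$ to $(q(\cdot-s),0)$ for some $s\in\R$.
\end{lem}

\begin{proof}
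The upper wall at the end of an arrow may be raised. So we may replace $q$ by a slightly smaller smooth function, and assume that $q$ is smooth.

Let $\kappa\in\R$, and let $\Phi$ be smooth and $L$-periodic. For small $\epsilon$, put
\[
 m:=\kappa+\epsilon\Phi',\qquad g:=T_1(m-T_1p),\qquad \tilde p:=T_1(m-T_1g).
\]
For $\epsilon=0$, these functions are $\kappa$, $\kappa-p(\cdot-\kappa)$ and $p(\cdot-2\kappa)$. Since $|p'|<1$, they and $T_1g$ are defined and smooth for small $\epsilon$, and $m,g,\tilde p$ have slopes of absolute value less than one. By Lemma \ref{lem:elementary},
\[
 (p,0)\to(m,g)\to(\tilde p,0).
\]

We compute the first variation in $\epsilon$. If a function $u$ has variation $\dot u$, the variation of $T_ru$ is obtained by pushing forward the one-form $\dot u\,dx$ under $x\mapsto x+ru(x)$. For $\epsilon=0$, the map associated with $T_1g=T_2(m-T_1p)$ sends $x+p(x)$ to $x-p(x)+2\kappa$. The map associated with $\tilde p=T_1(m-T_1g)$ sends the latter point to $x+2\kappa$. Therefore
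\[
 \tilde p(x+2\kappa)=p(x)+\epsilon\frac{d}{dx}\Big[\Phi\big(x-p(x)+2\kappa\big)-\Phi\big(x+p(x)\big)\Big]+O(\epsilon^2).
\]
Apply this operation first with $(0,-\Phi)$, and then with $(\kappa,\Phi)$. Up to a horizontal translation, the four arrows replace $p$ by
\begin{equation}\label{variation}
 p(x)+\epsilon\frac{d}{dx}\Big[\Phi\big(x-p(x)+2\kappa\big)-\Phi\big(x-p(x)\big)\Big]+O(\epsilon^2).
\end{equation}

Now put $p_\theta:=(1-\theta)p+\theta q$ for $\theta\in[0,1]$. Let $\mu>0$ be the mean of $q-p$, and let $\Psi$ be a periodic primitive of $q-p-\mu$. Take $2\kappa=\sqrt2\,L$. The map $x\mapsto X=x-p_\theta(x)$ is a diffeomorphism of $\R/L\Z$, and $|e^{2\pi i\sqrt2\,k}-1|\ge\mathrm{const}/|k|$ for integers $k\ne0$. So Fourier series give a solution $\Phi_\theta$, smooth jointly in $(\theta,X)$, of
\[
 \Phi_\theta(X+2\kappa)-\Phi_\theta(X)=\Psi(x)+\mathrm{const}_\theta .
\]
With $p_\theta$ and $\Phi_\theta$ in place of $p$ and $\Phi$, the function \eqref{variation} is
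\[
 p_{\theta+\epsilon}-\epsilon\mu+O(\epsilon^2).
\]
The error is uniform in $\theta$ and $x$, because the construction is smooth in $(\theta,\epsilon,x)$. For $\epsilon=1/l$ with $l$ a large integer, this function is thus at most $p_{\theta+\epsilon}$. Raising it to $p_{\theta+\epsilon}$ and repeating $l$ times proves the lemma. Horizontal translations cause no difficulty, by \eqref{widen} with $y=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $p,p^*$ be as in Lemma \ref{lem:gain}. Choose a smooth periodic function $\hat p\ge p^*$ with $|\hat p'|<1$, and constants $w_0,w_1$, such that
\[
 \int\hat p<Lw_1<Lw_0<\int p .
\]
Lemma \ref{lem:control} leads from $(w_0,0)$ to a translate of $(p,0)$. Lemma \ref{lem:gain} leads from there to a translate of $(\hat p,0)$. Lemma \ref{lem:control} then leads to $(w_1,0)$. Put $\eta:=(w_0-w_1)/2>0$. Lemma \ref{lem:elementary}(a) gives $(w_1,0)\to(w_1+\eta,\eta)$. We have obtained a sequence
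\[
 (w_0,0)=(\hat f_0,\hat g_0)\to\cdots\to(\hat f_N,\hat g_N)=(w_0-\eta,\ \eta).
\]
Put $\delta:=\eta/N$ and $s_k:=k(k-1)\delta$, and define
\[
 f_k:=\hat f_k(\cdot-s_k)+k\delta,\qquad g_k:=\hat g_k(\cdot-s_k)-k\delta .
\]
Since $s_{k+1}=s_k+2k\delta$, \eqref{widen} gives $(f_k,g_k)\to(f_{k+1}-\delta,\ g_{k+1}+\delta)$. Also $(f_N,g_N)=(w_0,0)=(f_0,g_0)$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

Theorem \ref{thm:main} and Proposition \ref{prop:sharp} locate the threshold for envelopes of this form at the constant $1$, which is also the constant in Tao's theorem. We have not decided the case $K=1$. Inscribed squares, on the other hand, exist for all values of $K$ by \cite{AI1}. So the converse of \cite[Theorem 1]{Hug} fails already among Lipschitz curves.

An envelope records only one path among the squares with two vertices on each side of the curve. Our construction shows that a single path can get past the conservation law, by retracing parts of the walls as in Lemma \ref{lem:gain}. A proof of the square peg conjecture along these lines must therefore use more about a curve without inscribed squares than the existence of an envelope. The conjecture remains open, also for curves with finitely many singular points.

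\end{document}
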